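\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Umbral moonshine and Donaldson invariants]{Umbral moonshine and Donaldson invariants of rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

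\begin{abstract}
Malmendier and Ono showed that the $u$-plane integrals of the mock modular form of Mathieu moonshine are the $\mathrm{SO}(3)$-Donaldson invariants of $\CP^2$. We extend their theorem to all 23 cases of umbral moonshine and to all del Pezzo surfaces, where it holds with exactly one exception. Conversely, we prove that the Donaldson invariants of $\CP^1\times\CP^1$ determine each of the 23 umbral forms. These results come from an exact formula that is valid on every polarized rational surface. The formula also shows that the Donaldson series of such a surface is an entire function.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The subject of this paper is a relation between moonshine and gauge theory in dimension four. Throughout we have $\tau\in\mathbb H$, $y:=\im\tau$, $e(t):=e^{2\pi i t}$ and $q:=e(\tau)$. We use Dedekind's function $\eta$, the Eisenstein series $E_2=1-24q-\cdots$, and the theta functions
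\[
\vartheta_2:=\sum_{n\in\Z}q^{\frac{(2n+1)^2}{8}},\qquad \vartheta_3:=\sum_{n\in\Z}q^{\frac{n^2}{2}},\qquad \vartheta_4:=\sum_{n\in\Z}(-1)^nq^{\frac{n^2}{2}},
\]
\[
\theta_{m,r}(\tau,u):=\sum_{n\equiv r\ (2m)}q^{\frac{n^2}{4m}}e(nu),\qquad S_{m,r}(\tau):=\sum_{n\equiv r\ (2m)}n\,q^{\frac{n^2}{4m}}.
\]

Eguchi, Ooguri and Tachikawa \cite{EOT} found dimensions of representations of $M_{24}$ among the coefficients of the mock modular form
\[
H(\tau)=2q^{-\frac18}\left(-1+45q+231q^2+770q^3+\cdots\right).
\]
Malmendier and Ono \cite[Theorem 1.1]{MO2} then proved that the Moore--Witten $u$-plane integrals \cite{MW} of $H$ are 12 times the $\mathrm{SO}(3)$-Donaldson invariants of $\CP^2$.

The form $H$ is the first of 23. Let $Y$ be a Niemeier root system, with Coxeter number $m$. Cheng, Duncan and Harvey \cite{CDH} (see also \cite{CD}) attach to $Y$ a mock modular form $H^Y=(H^Y_r)_{r\bmod 2m}$ of weight $1/2$ with
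\begin{equation}\label{opt}
H^Y_{-r}=-H^Y_r,\qquad H^Y_r=O(q^{-\frac1{4m}}),\qquad H^Y_1=-2q^{-\frac1{4m}}+O(1).
\end{equation}
For $Y=A_1^{24}$ we have $H^Y_1=H$. To describe the shadow of $H^Y$, let $d\mid m$ and put
\[
\Gamma_d:=\{(n,n')\in\Z^2:\ 2d\mid n+n',\ \ \tfrac{2m}{d}\mid n-n'\}.
\]
Let $\Omega(d)$ be the $2m\times2m$ matrix whose $(r,r')$ entry is $1$ if $(r,r')\in\Gamma_d$, and is $0$ otherwise. The shadow is proportional to $\sum_d\kappa_d\,\Omega(d)S_m$, where $\kappa_d$ counts the simple components of $Y$ under which $d$ is listed below.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\text{component}&A_{m-1}&D_{m/2+1}&E_6&E_7&E_8\\ \hline
d&1&1,\ m/2&1,4,6&1,6,9&1,6,10,15\\ \hline
\end{array}
\]
In each column the sum of the numbers $m/d-d$ is the rank, and so
\begin{equation}\label{rank}
\sum_{d\mid m}\kappa_d\,(m/d-d)=24.
\end{equation}

Now let $X$ be a smooth projective rational surface with canonical class $K$, and let $L:=H^2(X,\Z)$. We call $(X,v,C)$ a \emph{triple of index $m$} if $v,C\in L$, the class $v$ lies in the component of the positive cone that contains the ample classes, $v^2=2m$, and $C\cdot v$ is even. Every polarization $J$ and every $C$ occur, since we may take $v=2J$. We write $x\in L\otimes\C$ as $x=sv+x_-$ with $x_-\perp v$.

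Let $\Phi^v_{X,C}(p,x)$ be the generating function of the Donaldson invariants with first Chern class $C$ and period point $v$, where $p$ counts the point class. On a wall we average opposite chambers. Let $\Phi^{v,0}_{X,C}$ and $\Phi^{v,1}_{X,C}$ be its even and odd parts in $s$. In (\ref{defD}) we define the $u$-plane integral $\D^v_C[M](p,x)$ of a vector $M=(M_r)$ of $q$-series. It is an explicit constant term which generalizes the one in \cite{MO2}.

Suppose that $K^2>0$. For each $d\mid m$, Section~\ref{glue} constructs an integer $\mu_d$ and a triple $(X_d,v,C_d)$, where $X_d$ is a del Pezzo surface of degree $K^2$ and $H^2(X_d,\Q)=H^2(X,\Q)$. For $d=1$ we may keep the given triple, with $\mu_1=1$. If $v$ is primitive and $C\cdot v=0$, then $\mu_d=1$ and $C_d=C$ for all $d$.

\begin{theorem}\label{main}
Let $Y$ be any of the 23 Niemeier root systems, with Coxeter number $m$, and let $(X,v,C)$ be a triple of index $m$ with $K^2>0$. Then
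\[
\D^v_C[H^Y]=\sum_{d\mid m}\kappa_d\,\mu_d\,\Phi^{v,0}_{X_d,C_d},
\]
with one exception. The identity is false when $K^2=1$, $v=2c$ for a characteristic class $c$ with $c^2=1$, and $C\cdot c$ is odd. The defect in that case is given by (\ref{defect}).
\end{theorem}

If $Y=A_{m-1}^{24/(m-1)}$, then the right side is $\frac{24}{m-1}\Phi^{v,0}_{X,C}$. The theorem of Malmendier and Ono is the case where $Y=A_1^{24}$, $X=\CP^2$, $v$ is a conic and $C$ is a line.

On $\CP^1\times\CP^1$ the identity is very explicit, and it has a converse. Let $f_1,f_2$ be the classes of the two rulings, and put $v_d:=df_1+\frac md f_2$ and $w_d:=df_1-\frac mdf_2$.

\begin{theorem}\label{converse}
Let $X=\CP^1\times\CP^1$, and let $Y$ and $m$ be as above. Let $M$ be a vector of formal series $M_r=-M_{-r}\in q^{-r^2/4m}\C((q))$. Then
\begin{equation}\label{quadric}
\D^{v_1}_0[M](p,sv_1+tw_1)=\sum_{d\mid m}\kappa_d\,\Phi^{v_d,0}_{X,0}(p,sv_d+tw_d)
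\end{equation}
if and only if $\sum_r(M_r-H^Y_r)\theta_{m,r}$ is a weak Jacobi form of weight $1$ and index $m$. The only solution with $M_r=O(q^{-1/4m})$ is $H^Y$. Each coefficient of $H^Y$ is a finite rational linear combination of the coefficients of the right side, with weights that depend on $Y$ only through $m$.
\end{theorem}

\begin{remark}
By work of Gannon \cite{Ga} and of Duncan, Griffin and Ono \cite{DGO}, the coefficients of $H^Y$ are given by the graded dimensions of modules for the umbral groups. Theorem~\ref{converse} says that these dimensions and the series (\ref{quadric}) of Donaldson invariants determine each other.
\end{remark}

Both theorems follow from a formula which has no hypothesis on $K^2$, and which also covers the odd part in $s$. For $\epsilon\in\{0,1\}$ and $\lambda\in\C$, Section~\ref{mock} defines a nonempty set $\M_\epsilon(m,\lambda)$ of mock modular forms of weight $\frac12+\epsilon$. Their shadow is $\lambda$ times a fixed unary theta function.

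\begin{theorem}\label{general}
For every triple $(X,v,C)$ of index $m$ and every $M\in\M_\epsilon(m,\lambda)$, we have
\[
\D^v_C[M]=\lambda\,\Phi^{v,\epsilon}_{X,C}+\B_\lambda[M],
\]
where $\B_\lambda[M]$ is the finite sum (\ref{defB}). If $K^2>0$ and every exponent of $q$ in $M$ exceeds $-K^2/8$, then $\B_\lambda[M]=0$.
\end{theorem}

Numerical evidence led Korpas, Manschot, Moore and Nidaiev \cite{KMMN} to suggest that Donaldson series with $b_+=1$ are entire functions. We confirm this for polarized rational surfaces.

\begin{corollary}\label{entire}
Let $X$ be a rational surface, let $C\in L$, and let $J\in L$ be ample. Then $\Phi^J_{X,C}(p,x)$ is entire, and it is bounded by $A\exp(A(|p|+\|x\|^2))$ for some constant $A$.
\end{corollary}

Our starting point is G\"ottsche's wall-crossing formula \cite{Go,GNY}, which expresses these invariants through indefinite theta series. The method of moving residues to the other two cusps is due to G\"ottsche and Zagier \cite{GZ}. The shape of Theorem~\ref{general}, with Seiberg--Witten terms at those cusps, goes back to Moore and Witten \cite{MW}. Mock modular evaluations for $\CP^2$ and $\CP^1\times\CP^1$ are in \cite{MO1,GMO,Ma}. Korpas and Manschot \cite{KM} applied Zwegers' completed theta functions to the $u$-plane. In \cite{KMMN} the integral is evaluated for all manifolds with $(b_1,b_+)=(0,1)$ at one special period point, and other chambers are reached by wall-crossing. Bruinier and Schwagenscheidt \cite{BS} evaluate Lorentzian theta lifts at rational points using mock theta functions, by the same splitting of the lattice that we use. To our knowledge, the other 22 umbral forms have not been related to Donaldson invariants before. We do not treat irrational surfaces, or the series twined by nontrivial elements of the umbral groups.

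Section~\ref{mock} contains the results on mock modular forms and lattices. In Section~\ref{don} we recall what is needed about Donaldson invariants, prove the theorems, and give examples.

\section{Certain mock modular forms and theta functions}\label{mock}

With the convention $\sgn(0)=0$, we define
\[
R_r(\tau,s):=\sum_{n\equiv r\ (2m)}\left(\sgn(n)-\erf\left(\sqrt{\frac{\pi y}{m}}\Big(n-\frac{2m\im s}{\pi y}\Big)\right)\right)q^{-\frac{n^2}{4m}}e^{2ins}.
\]
Let $R^\epsilon_r(\tau):=(2i)^{-\epsilon}\partial_s^\epsilon R_r(\tau,s)|_{s=0}$, where $\partial_s$ is the holomorphic derivative. Termwise differentiation gives
\[
\partial_{\bar\tau}R^0_r=\frac{-i}{2\sqrt{my}}\,\overline{S_{m,r}(\tau)},\qquad \partial_{\bar\tau}R^1_r=\frac{i\sqrt m}{4\pi y^{3/2}}\,\overline{\theta_{m,r}(\tau,0)}.
\]
We let $\M_\epsilon(m,\lambda)$ be the set of vectors of holomorphic functions
\[
M_r(\tau)=(-1)^{1+\epsilon}M_{-r}(\tau)=\sum_{\substack{D\gg-\infty\\ D\equiv-r^2\ (4m)}}a(D,r)\,q^{\frac D{4m}}\qquad(r\bmod 2m)
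\]
for which $\widehat M:=M+\lambda R^\epsilon$ satisfies
\begin{equation}\label{Slaw}
\widehat M_r(-1/\tau)=i\tau^\epsilon\sqrt{\frac{-i\tau}{2m}}\sum_{r'\bmod 2m}e\Big(\frac{rr'}{2m}\Big)\widehat M_{r'}(\tau).
\end{equation}
Equivalently, $\sum_r\widehat M_r\theta_{m,r}$ transforms as a Jacobi form of weight $1+\epsilon$ and index $m$. These sets are nonempty, because the shadow map on harmonic Maass forms is surjective \cite[Theorem 3.7]{BF}. In place of the Cohen brackets of \cite{MO1,MO2}, we use the generating function
\[
M_r(\tau,s):=\sum_Da(D,r)\,q^{\frac D{4m}}\cdot\begin{cases}\cosh(2s\sqrt D)&\text{if }\epsilon=0,\\ i\sinh(2s\sqrt D)/\sqrt D&\text{if }\epsilon=1.\end{cases}
\]

\subsection{Theta functions}
Let $L$ be any unimodular lattice of signature $(1,b-1)$, with a characteristic vector $K$. Let $v,C\in L$ have $v^2=2m>0$ and $C\cdot v$ even. We write $z=sv+z_-$ for $z\in L\otimes\C$, and we use the subscript ``$-$'' for all projections to $v^\perp$. The letter $\xi=C+2\nu$ denotes an element of $C+2L$, and $c$ denotes an element of $K+2L$. Put
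\[
\alpha(\xi):=i^{-C^2}(-1)^{\nu^2}=i^{\xi\cdot K-C\cdot K-C^2},\qquad \beta(c):=i^{c\cdot C-C^2},
\]
\[
\Theta_r(\tau,z):=\sum_{\xi\cdot v=2r}\alpha(\xi)\,q^{-\xi_-^2/8}e^{i\xi_-\cdot z},\qquad
\wt\Theta_r(\tau,z):=\sum_{c\cdot v=2r}\beta(c)\,q^{-c_-^2/8}e^{ic_-\cdot z}.
\]
Translation by $2v$ shows that these series depend only on $r\bmod 2m$.

\begin{lemma}\label{poisson}
For $z\perp v$ we have
\[
\sum_{r}e\Big(\frac{rr'}{2m}\Big)\Theta_r\Big(-\frac1\tau,\frac z\tau\Big)=\sqrt{2m}\,(-i\tau)^{\frac{b-1}2}e^{\frac{z^2}{\pi i\tau}}\,\wt\Theta_{r'}(\tau,z).
\]
\end{lemma}
\begin{proof}
Let $\tau'\in\mathbb H$. The function $\sum_r\theta_{m,r}(\tau',u)\Theta_r(\tau,z)$ is the sum over $C+2L$ of $\alpha$ times a Gaussian which factors over $\R v\oplus v^\perp$. Poisson summation on $L$ exchanges the roles of $C$ and $K$, and it gives
\begin{multline*}
\sum_r\theta_{m,r}\Big(-\frac1{\tau'},\frac u{\tau'}\Big)\Theta_r\Big(-\frac1\tau,\frac z\tau\Big)\\
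=\sqrt{-i\tau'}\,e\Big(\frac{mu^2}{\tau'}\Big)(-i\tau)^{\frac{b-1}2}e^{\frac{z^2}{\pi i\tau}}\sum_r\theta_{m,-r}(\tau',u)\wt\Theta_r(\tau,z).
\end{multline*}
Now insert
\[
\theta_{m,r}\Big(-\frac1{\tau'},\frac u{\tau'}\Big)=\sqrt{\frac{-i\tau'}{2m}}\,e\Big(\frac{mu^2}{\tau'}\Big)\sum_{r'}e\Big(\frac{rr'}{2m}\Big)\theta_{m,-r'}(\tau',u),
\]
and compare the coefficients of the linearly independent functions $\theta_{m,-r'}(\tau',\cdot)$.
\end{proof}

For the rest of this subsection, let $F\in L$ be primitive, with $F^2=0$, $F\cdot v>0$ and $F\cdot C$ odd. For small $z$ with $\im(F\cdot z)>0$, we define
\begin{align*}
P(\tau,z)&:=\sum_\xi\big(\sgn(\xi\cdot v)-\sgn(\xi\cdot F)\big)\,\alpha(\xi)\,q^{-\xi^2/8}e^{i\xi\cdot z},\\
\wt P(\tau,z)&:=\sum_c\big(\sgn(c\cdot v)-\sgn(c\cdot F-\tfrac12)\big)\,\beta(c)\,q^{-c^2/8}e^{ic\cdot z}.
\end{align*}
We also define the operator
\[
(G|S)(\tau,z):=-i(-i\tau)^{-\frac b2}e^{-\frac{z^2}{\pi i\tau}}\,G(-1/\tau,z/\tau).
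\]

\begin{lemma}\label{zwegers}
The functions $P$ and $\wt P$ extend holomorphically to a neighborhood of $z=0$. Their Taylor coefficients are $q$-series that converge on $\mathbb H$ and have exponents bounded below. Moreover, we have
\[
\Big(P-\sum_rR_r(\tau,s)\Theta_r\Big)\Big|S=\wt P-\sum_rR_r(\tau,s)\wt\Theta_r.
\]
\end{lemma}
\begin{proof}
Let $\xi_\perp$ be the component of $\xi$ orthogonal to $v$ and $F$. If $(\xi\cdot v)(\xi\cdot F)\le0$, then
\begin{equation}\label{support}
-\xi^2=\frac{2|\xi\cdot F|\,|\xi\cdot v|}{F\cdot v}+\frac{2m(\xi\cdot F)^2}{(F\cdot v)^2}+|\xi_\perp^2|.
\end{equation}
This proves the first two claims for $P$, and for the part of $\wt P$ with $c\cdot F\neq0$. The remaining terms have $c=c_0+2jF$, with $j\ge0$, $c_0\cdot F=0$ and $0\le c_0\cdot v<2F\cdot v$. Here $c^2=c_0^2$ and $\beta(c)=(-1)^j\beta(c_0)$, so the sum over $j$ is
\[
\beta(c_0)\,q^{-c_0^2/8}e^{ic_0\cdot z}\left(\frac{2}{1+e^{2iF\cdot z}}-\delta_{c_0\cdot v,0}\right).
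\]
This is regular at $z=0$, and $c_0$ runs over finitely many cosets of a negative definite lattice.

For the last claim, write $w=a\tau+a'$ with $a,a'\in L\otimes\R$, and put
\[
\vartheta(\tau,w):=\sum_{n\in L}\Big(\erf\big(\sqrt{\pi y/m}\;(n+a)\cdot v\big)-\sgn((n+a)\cdot F)\Big)q^{-n^2/2}e(-n\cdot w).
\]
Zwegers \cite[Proposition 2.7]{Zw} proved that if $a\cdot F$ and $a'\cdot F$ are not integers, then
\[
\vartheta(-1/\tau,w/\tau)=i(-i\tau)^{b/2}e(-w^2/2\tau)\,\vartheta(\tau,w).
\]
Take $w=-z/\pi-\tau K/2-C/2$. The condition holds for small $z$ with $\im(F\cdot z)>0$, because $F\cdot K$ is even and $F\cdot C$ is odd. Completing the square gives the stated identity for these $z$. Both sides are real analytic near $z=0$, so it holds there as well.
\end{proof}

A superscript $\epsilon$ on $P$, $\wt P$ or a similar series denotes its part of parity $\epsilon$ in $s$.

\begin{proposition}\label{key}
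Let $M\in\M_\epsilon(m,\lambda)$, and put
\[
G:=\lambda P^\epsilon+\sum_rM_r(\tau,s)\Theta_r,\qquad \wt G:=\lambda\wt P^\epsilon+\sum_rM_r(\tau,s)\wt\Theta_r.
\]
Then $G|S=\wt G$.
\end{proposition}
\begin{proof}
At $s=0$ we have
\[
\partial_s^\epsilon G=\lambda\,\partial_s^\epsilon\Big(P-\sum_rR_r(\tau,s)\Theta_r\Big)+(2i)^\epsilon\sum_r\widehat M_r\Theta_r,
\]
and likewise for $\wt G$. For any $f$ we have $\partial_s^\epsilon(f|S)=\tau^{-\epsilon}(\partial_s^\epsilon f)|S$ at $s=0$. Lemma~\ref{poisson} and (\ref{Slaw}) give $\tau^{-\epsilon}\big(\sum_r\widehat M_r\Theta_r\big)|S=\sum_r\widehat M_r\wt\Theta_r$ there. Together with Lemma~\ref{zwegers}, this shows that $\partial_s^\epsilon(G|S-\wt G)$ vanishes at $s=0$. By parity, so does $\partial_s^{1-\epsilon}(G|S-\wt G)$.

Let $\square=\frac1{2m}\partial_s^2+\square_-$ be the Laplacian of $L\otimes\C$, so that $\square e^{i\xi\cdot z}=-\xi^2e^{i\xi\cdot z}$. Every term of $G$ and of $\wt G$ satisfies the heat equation $8q\partial_qf=\square f$. The operator $|S$ preserves this equation, since its prefactor is a multiple of the heat kernel. The equation determines all Taylor coefficients in $s$ from the first two. Hence $G|S-\wt G=0$.
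\end{proof}

\subsection{The lattices $L_d$}\label{glue}
The matrix $\Omega(d)$ is symmetric. It commutes with the matrix $(e(rr'/2m))$, and it links only indices with $r^2\equiv r'^2\pmod{4m}$ (see \cite{CDH}). We now show that it acts on the theta functions by changing the lattice.

For $\nu\in L$ and $n'\in\Z$, let $\nu\langle n'\rangle:=\nu_-+\frac{n'}{2m}v$, and put
\[
L_d:=\{\nu\langle n'\rangle:\ \nu\in L,\ (\nu\cdot v,n')\in\Gamma_d\}.
\]
Let $k$ be the largest integer with $v/k\in L$, and let $g:=\gcd(d,m/d)$. Choose, if possible, $\xi_0=C+2\nu_0$ and $n_0'\in\Z$ with $(\xi_0\cdot v/2,\,n_0')\in\Gamma_d$, and set
\[
C_d:=\xi_0\langle2n_0'\rangle\in L_d,\qquad \mu_d:=(-1)^{\nu_0^2}\gcd(k,g).
\]
If there is no such choice, set $\mu_d:=0$ and $C_d:=0$. When $d=1$ we take $\xi_0=C$ and $n_0'=C\cdot v/2$. When $C\cdot v=0$ we take $\xi_0=C$ and $n_0'=0$.

\begin{lemma}\label{gluing}
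The lattice $L_d$ is unimodular and contains $v$. If $\Theta^{(d)}$ and $\wt\Theta^{(d)}$ are the theta functions of $(L_d,v,C_d)$, then
\[
\Omega(d)\Theta=\mu_d\Theta^{(d)}\qquad\text{and}\qquad\Omega(d)\wt\Theta=\mu_d\wt\Theta^{(d)}.
\]
If $\mu_d\ne0$, then $C_d^2\equiv C^2\pmod4$.
\end{lemma}
\begin{proof}
The form $(n'^2-n^2)/4m$ takes integer values on $\Gamma_d$. Hence $L_d$ is integral, and $\nu\langle n'\rangle^2\equiv\nu^2\pmod2$. In the same way we get $C_d^2\equiv\xi_0^2\equiv C^2\pmod4$ when $\mu_d\neq0$.

Both $L$ and $L_d$ contain $L_0:=\Z v\oplus(L\cap v^\perp)$. The map $\nu\mapsto\nu\cdot v$ identifies $L/L_0$ with $k\Z/2m\Z$, which has order $2m/k$. The group $\Gamma_d/2m\Z^2$ has order $2m$, and its first projection has image $g\Z/2m\Z$. So its subgroup where $k\mid n$ has order $2m\gcd(k,g)/k$. This subgroup maps onto $L_d/L_0$ by $(\nu\cdot v,n')\mapsto\nu\langle n'\rangle$. The kernel corresponds to the vectors $\nu=jv/k$, with $j\bmod k$, for which $(2mj/k,0)\in\Gamma_d$. This condition says that $k\mid jg$, so the kernel has order $\gcd(k,g)$. Therefore $[L_d:L_0]=[L:L_0]$, and $L_d$ is unimodular.

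The component $(\Omega(d)\Theta)_{r'}$ is a sum over those $\xi\bmod 2\Z v$ with $(\xi\cdot v/2,r')\in\Gamma_d$. If $\mu_d=0$, the sum is empty. Otherwise, $\xi\mapsto\xi\langle2r'\rangle$ maps these classes onto the index set of $\Theta^{(d)}_{r'}$. By the computation of the kernel above, the map is $\gcd(k,g)$ to one. It preserves $\xi_-$, and by the two congruences it multiplies $\alpha$ by $(-1)^{\nu_0^2}$. This proves the first identity. The second follows from the first by Lemma~\ref{poisson}.
\end{proof}

Suppose that $L=H^2(X,\Z)$ with $K^2=10-b>0$. By the classification of indefinite unimodular lattices, $L_d$ is isometric to $H^2(X_d,\Z)$ for a del Pezzo surface $X_d$ of degree $K^2$. We fix an isometry that sends $v$ to the component of the ample classes. This defines the triple $(X_d,v,C_d)$.

For example, let $X=\CP^1\times\CP^1$, $v=v_1$ and $C=0$. For each $d$, the map $\nu\mapsto(\nu\cdot v_d,\nu\cdot w_d)$ identifies $L$ with $\Gamma_d$. It follows that
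\begin{equation}\label{thetaquadric}
\Theta_r(\tau,sv_1+tw_1)=\wt\Theta_r(\tau,sv_1+tw_1)=\theta_{m,r}(\tau,t/\pi).
\end{equation}
It also follows that $v_1\mapsto v_d$, $w_1\mapsto w_d$ is an isometry from $L_d$ onto $L$. Here $\mu_d=1$ and $C_d=0$.

\section{$u$-plane integrals, Donaldson invariants and the proofs of the theorems}\label{don}

Let $(X,v,C)$ be a triple of index $m$. The signature of $X$ is $\sigma=2-b=K^2-8$. We put
\begin{align*}
h&:=\vartheta_2\vartheta_3,& U&:=\frac{\vartheta_2^4+\vartheta_3^4}{h^2}=\tfrac14q^{-\frac14}+\cdots,& T&:=\frac16\Big(U-\frac{E_2}{h^2}\Big),\\
\wt h&:=\vartheta_3\vartheta_4,& \wt U&:=\frac{\vartheta_3^4+\vartheta_4^4}{\wt h^2}=2+64q+\cdots,& \wt T&:=\frac16\Big(\wt U+\frac{E_2}{\wt h^2}\Big)=\tfrac12+\cdots.
\end{align*}
The function $U$ is a Hauptmodul for $\Gamma^0(4)$, with values $\infty,2,-2$ at the cusps $\infty,0,2$. We have $\wt U(\tau)=U(-1/\tau)$ and the standard identities (cf.\ \cite[\S2.2]{GZ})
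\begin{equation}\label{dU}
U^2-4=\frac{\vartheta_4^8}{h^4},\qquad q\frac{dU}{dq}=-\frac{\vartheta_4^8}{4h^2},\qquad q\frac{d\wt U}{dq}=\frac{\vartheta_2^8}{4\wt h^2}.
\end{equation}

Give $p$ degree $2$ and $x$ degree $1$. Let $\Pi_C$ be the projection onto the degrees congruent to $1-C^2$ modulo $4$. For a series $G(\tau,z)$, we define two power series in $p$ and $x$ by
\begin{align*}
\langle G\rangle&:=2i\left[\vartheta_4^{K^2}h^{-3}e^{pU+x^2T}\,G(\tau,x/h)\right]_{q^0},\\
\{G\}&:=\Pi_C\left[\vartheta_2^{K^2}\,\wt h^{-3}e^{p\wt U+x^2\wt T}\,G(\tau,ix/\wt h)\right]_{q^0},
\end{align*}
where $[\,\cdot\,]_{q^0}$ is the constant term. Only the terms of $G$ whose $q$-exponent is at most $-K^2/8$ affect $\{G\}$. The \emph{$u$-plane integral} of $M$ is
\begin{equation}\label{defD}
\D^v_C[M]:=-\Big\langle\sum_{r\bmod2m}M_r(\tau,s)\Theta_r(\tau,z)\Big\rangle.
\end{equation}

Let $c$ be characteristic with $c^2\ge K^2$. Riemann--Roch gives
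\[
\chi\big(\mathcal O((K+c)/2)\big)=1+(c^2-K^2)/8>0.
\]
So one of the classes $(K\pm c)/2$ is effective or zero, and only one, since $p_g=0$. Let $\iota(c)=\pm1$ be the corresponding sign. If $F$ is nef and $K\cdot F<0$, then
\begin{equation}\label{iota}
c\cdot F\ne0\qquad\text{and}\qquad\sgn(c\cdot F)=\iota(c).
\end{equation}
We can always take $F$ to be the fibre of a ruling, or a line in $\CP^2$. We now define
\begin{equation}\label{defB}
\begin{split}
\mathrm{SW}(\tau,z)&:=\sum_{c^2\ge K^2}\big(\sgn(c\cdot v)-\iota(c)\big)\beta(c)\,q^{-c^2/8}e^{ic\cdot z},\\
\B_\lambda[M]&:=\Big\{\lambda\,\mathrm{SW}^\epsilon+\sum_{r\bmod 2m}M_r(\tau,s)\wt\Theta_r(\tau,z)\Big\}.
\end{split}
\end{equation}
If $K^2>0$, then each $c$ in the first sum has $c^2>0$. Thus $\sgn(c\cdot v)=\sgn(c\cdot F)$, and so $\mathrm{SW}=0$. In general the first sum is finite, by (\ref{support}) and (\ref{iota}). Hence $\B_\lambda[M]$ is a finite sum, and it involves only finitely many coefficients of $M$.

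We use the orientation conventions of \cite{GZ}. A real ample class is \emph{generic} if it is orthogonal to no nonzero element of $L$. The following statements are known.

\begin{theorem}\label{known}
Let $J$ and $J'$ be generic ample classes on a rational surface $X$.
\begin{enumerate}
\item We have
\[
\Phi^{J'}_{X,C}-\Phi^{J}_{X,C}=\Big\langle\sum_{\xi\in C+2L}\big(\sgn(\xi\cdot J')-\sgn(\xi\cdot J)\big)\alpha(\xi)\,q^{-\xi^2/8}e^{i\xi\cdot z}\Big\rangle.
\]
\item If $F$ is the fibre class of a ruling and $F\cdot C$ is odd, then in each degree we have $\Phi^{J+NF}_{X,C}=0$ for large $N$.
\item Let $\widehat X$ be the blowup of $X$ at a point, with exceptional class $E$. In each degree, for small $\delta>0$ and $x\in L\otimes\C$, we have
\[
\Phi^J_{X,C}(p,x)=\Phi^{J-\delta E}_{\widehat X,C}(p,x)=\partial_t\Phi^{J-\delta E}_{\widehat X,C+E}(p,x+tE)\big|_{t=0}.
\]
\end{enumerate}
\end{theorem}

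Part (1) is G\"ottsche's formula \cite{Go}, in the form \cite[Theorem 2.4 and (2.8.2)]{GZ}, after replacing $\tau$ by $\tau-1$. For projective surfaces it is proved without the Kotschick--Morgan conjecture in \cite{GNY}, together with \cite{Moc} for the walls that are not good. Part (2) holds because the moduli spaces are empty (see \cite{Go}). Part (3) is the beginning of the blowup formula \cite{FS}.

The term of $\xi$ in (1) contributes only in degrees $\ge-\xi^2-3$ that are congruent to $1-C^2$ modulo $4$. So the sum is finite in each degree. For an arbitrary $v$ in the positive cone, we define $\Phi^v_{X,C}$ by putting $J'=v$ in (1). For ample $v$, this is the invariant of the chamber of $v$, or the average over two opposite chambers adjacent to $v$.

\begin{lemma}\label{blowup}
Let $\widehat C$ be $C$ or $C+E$, and let $\rho$ be the corresponding operation in Theorem~\ref{known}(3). Then $\rho$ sends the series $\Phi^{v,\epsilon}$, $\D[M]$ and $\B_\lambda[M]$ of $(\widehat X,v,\widehat C)$ to those of $(X,v,C)$.
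\end{lemma}
\begin{proof}
Blowing up lowers $K^2$ by one. Write $\widehat\xi=\xi+nE$ and $\widehat c=c+nE$, and sum over $n$. Inside $\langle\,\cdot\,\rangle$, the operation $\rho$ produces in the two cases the factors
\[
\sum_j(-1)^jq^{j^2/2}=\vartheta_4,\qquad h^{-1}\sum_j(-1)^j(2j+1)q^{(2j+1)^2/8}=2\eta^3/h=\vartheta_4.
\]
Inside $\{\,\cdot\,\}$ it produces $\sum_jq^{(2j+1)^2/8}=\vartheta_2$ and $2\eta^3/\wt h=\vartheta_2$. These factors restore the exponent $K^2$. This settles $\D[M]$ and the second term of $\B_\lambda[M]$.

If $\widehat c^{\,2}\ge K^2-1$, then $c^2\ge K^2$, and $\iota(\widehat c)=\iota(c)$ because effective classes push forward to effective classes. We may let $n$ run over all odd integers, since the terms with $\widehat c^{\,2}<K^2-1$ do not affect $\{\,\cdot\,\}$. This settles the term $\mathrm{SW}$.

Finally, compute $\Phi^v$ on $\widehat X$ starting from $J-\delta E$. In a fixed degree and for small $\delta$, we may replace $\sgn(\widehat\xi\cdot(J-\delta E))$ by $\sgn(\xi\cdot J)$ unless $\xi=0$. Terms with $\xi=0$ occur only if $C\in2L$. After applying $\rho$, they are even in $x$ and have odd degree, so they vanish. The claim now follows from Theorem~\ref{known}(3) and the identities above.
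\end{proof}

\subsection{Proof of Theorem~\ref{general}}
Some iterated blowup of $X$ has a birational morphism to $\CP^2$. Let $\ell$ be the pullback of a line, and blow up one more general point, with exceptional class $E$. Then $F=\ell-E$ is the fibre class of a ruling, and one of $C$ and $C+E$ has odd product with $F$. By Lemma~\ref{blowup}, we may therefore assume that $X$ has a ruling with $F\cdot C$ odd. Since $K\cdot F=-2$, the class $F$ is primitive.

Theorem~\ref{known}(1) and (2) give $\Phi^v_{X,C}=\langle P\rangle$. With $G$ and $\wt G$ as in Proposition~\ref{key}, we therefore have
\[
\langle G\rangle=\lambda\Phi^{v,\epsilon}_{X,C}-\D^v_C[M].
\]
By (\ref{iota}), the difference $\wt P-\mathrm{SW}$ has only terms with $c^2<K^2$. Hence $\{\wt G\}=\B_\lambda[M]$. It remains to prove that $\langle G\rangle=-\{\wt G\}$. To do so we study
\[
W(\tau,x):=\vartheta_4^\sigma h^{-1}e^{x^2T}\,G(\tau,x/h).
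\]
Its Taylor coefficients in $x$ are holomorphic on $\mathbb H$.

The exponents of $q$ in $G$ lie in $-C^2/8+\frac12\Z$. The shift $\tau\mapsto\tau+2$ sends $(h,U,T)$ to $(ih,-U,-T)$. Thus
\begin{equation}\label{shift}
W(\tau+2,x)=i^{-1-C^2}W(\tau,-ix).
\end{equation}
We have $\alpha(-\xi)=(-1)^{C^2}\alpha(\xi)$ and $M_{-r}(\tau,-s)=-M_r(\tau,s)$. So $W$ has parity $1+C^2$ in $x$, and (\ref{shift}) gives $W(\tau+4,x)=W(\tau,x)$.

Next, we have $h(-1/\tau)=-i\tau\wt h$ and $T(-1/\tau)=\wt T+(\pi i\tau\wt h^2)^{-1}$. Proposition~\ref{key} then gives
\begin{equation}\label{dual}
W(-1/\tau,x)=i\,\vartheta_2^\sigma\,\wt h^{-1}e^{x^2\wt T}\,\wt G(\tau,ix/\wt h).
\end{equation}
Characteristic vectors satisfy $c^2\equiv\sigma\pmod8$. So the Taylor coefficients of (\ref{dual}) are Laurent series in integral powers of $q$. It follows that $W$ is invariant under $\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$, which generate $\Gamma^0(4)$ up to sign. By (\ref{shift}) and (\ref{dual}), its Taylor coefficients are meromorphic at the three cusps. They are therefore rational functions of $U$ with poles only at $\infty$ and $\pm2$.

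The local parameter at $\infty$ is $q^{1/4}$, so (\ref{dU}) gives
\begin{equation}\label{residue}
\langle G\rangle=-2i\Res_{U=\infty}We^{pU}dU.
\end{equation}
By (\ref{shift}), the residue at $U=-2$ is obtained from the residue at $U=2$ by substituting $(-p,-ix)$ for $(p,x)$ and multiplying by $i^{1-C^2}$. In view of the parity of $W$, their sum is $2\Pi_C$ applied to the residue at $U=2$. By (\ref{dU}) and (\ref{dual}), we have $\Pi_C\Res_{U=2}We^{pU}dU=\frac i4\{\wt G\}$. The residue theorem now gives
\[
\langle G\rangle=2i\cdot2\cdot\tfrac i4\{\wt G\}=-\{\wt G\},
\]
as required. The last claim of the theorem holds because $\mathrm{SW}=0$ when $K^2>0$, and because $\wt\Theta_r$ has no negative powers of $q$. \qed

\subsection{Proof of Theorem~\ref{main}}
Put $\D'[M]:=\D^v_C[M]-\{\sum_rM_r(\tau,s)\wt\Theta_r\}$. Since $K^2>0$, Theorem~\ref{general} says that $\D'[M]=\lambda\Phi^{v,0}_{X,C}$ for $M\in\M_0(m,\lambda)$.

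The description of the shadow of $H^Y$ means that $H^Y+\gamma\sum_d\kappa_d\Omega(d)R^0$ satisfies (\ref{Slaw}) for some constant $\gamma$. We determine $\gamma$ below. Choose any $M\in\M_0(m,1)$. Then $H^Y-\gamma\sum_d\kappa_d\Omega(d)M$ lies in $\M_0(m,0)$, and so $\D'$ annihilates it. By Lemma~\ref{gluing}, $\D'[\Omega(d)M]$ is $\mu_d$ times the series $\D'[M]$ of the triple $(X_d,v,C_d)$. Applying Theorem~\ref{general} to $X_d$, we obtain
\[
\D^v_C[H^Y]=\gamma\sum_{d\mid m}\kappa_d\mu_d\Phi^{v,0}_{X_d,C_d}+\Big\{\sum_rH^Y_r(\tau,s)\wt\Theta_r\Big\}.
\]

By (\ref{opt}), the exponents $D/4m-c_-^2/8$ in the last bracket are at least $-1/4m\ge-1/8$. Such an exponent can be at most $-K^2/8$ only if $K^2=1$, $m=2$, $D=-1$ and $c_-=0$. Then $r$ is odd and $c=rv/2$, so $v/2$ is a characteristic class of square $1$. Denote it by $c$. The indices $r=\pm1$ contribute $-2\beta(c)(1-(-1)^{C\cdot c})q^{-1/8}\cos2s$. Hence the bracket vanishes if $C\cdot c$ is even. If $C\cdot c$ is odd, it equals
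\begin{equation}\label{defect}
-8\,\beta(c)\,\Pi_C\left(e^{2p+x^2/2}\cosh(c\cdot x)\right).
\end{equation}
This is nonzero, since $C^2$ is odd and so $\Pi_C$ keeps degree $0$ or degree $2$.

It remains to show that $\gamma=1$. Take $X=\CP^1\times\CP^1$, $v=v_1$ and $C=0$. By (\ref{thetaquadric}), the coefficient of $s^0t$ in $\D^{v_1}_0[H^Y]$ is
\begin{equation}\label{linear}
4\Big[(U^2-4)\,e^{pU}\sum_rH^Y_rS_{m,r}\Big]_{q^0}.
\end{equation}
We have $\sum_rH_r^YS_{m,r}=-4+O(q)$ and $U^2-4=\frac1{16}q^{-1/2}-\frac32+\cdots$. So (\ref{linear}) equals $24$ at $p=0$. In degree one there are no walls, because $8\mid\xi^2$. By the symmetry of the two rulings, the invariant of degree one is $A\,x\cdot(f_1+f_2)$ for some constant $A$. Now (\ref{rank}) gives $24=-24A\gamma$. Hence $\gamma$ does not depend on $Y$.

Finally, take $Y=A_1^{24}$, $X=\CP^2$, $v=2\ell$ and $C=\ell$. The invariant of degree zero is $-1$, as the moduli space is a single point. On the other hand, (\ref{plane}) below gives $\D^{2\ell}_\ell[H^Y](0,0)=-24$. Thus $\gamma=1$. \qed

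\begin{remark}
By Lemma~\ref{blowup}, the defect (\ref{defect}) survives blowing up. So the identity $\D^v_C[H^Y]=24\Phi^{v,0}_{X,C}$ for $Y=A_1^{24}$ holds for all triples of index $2$ with a given value of $K^2$ if and only if $K^2\ge2$.
\end{remark}

\subsection{Proofs of Theorem~\ref{converse} and Corollary~\ref{entire}}
\begin{proof}[Proof of Theorem~\ref{converse}]
By Theorem~\ref{main} and the example in Section~\ref{glue}, the form $H^Y$ satisfies (\ref{quadric}). Put $N:=M-H^Y$ and $\phi:=\sum_rN_r\theta_{m,r}$. We must show that $\D^{v_1}_0[N]=0$ if and only if $\phi$ is a weak Jacobi form of weight $1$.

If $\phi$ is such a form, then $N\in\M_0(m,0)$, and $\sum_rN_r(\tau,s)\wt\Theta_r$ has no negative powers of $q$. Since $K^2=8$, Theorem~\ref{general} gives $\D^{v_1}_0[N]=0$.

Conversely, suppose that $\D^{v_1}_0[N]=0$, and set $s=0$. Write
\[
e^{mt^2E_2/3}\phi(\tau,t/\pi)=\sum_{n\text{ odd}}\phi_nt^n,\qquad\phi_n\in\C((q)).
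\]
Formula (\ref{residue}) is a formal change of variables, and it applies with
\[
W=h^{-1}e^{-2mt^2T}\phi\Big(\tau,\frac{t}{\pi h}\Big)=e^{-mt^2U/3}\sum_n h^{-n-1}\phi_nt^n.
\]
The Taylor coefficients of $W$ are Laurent series in $1/U$, and their residues against all powers $U^j$ with $j\geq0$ vanish. So they are polynomials in $U$, and hence $\phi_n\in h^{n+1}\C[U]$.

The function $h^2$ is a holomorphic modular form of weight $2$ for $\Gamma^0(4)$. Thus $\phi_n$ converges on $\mathbb H$, transforms with weight $n+1$ under $\Gamma^0(4)$, and is holomorphic at the cusp $0$. It is also invariant under $\tau\mapsto\tau+1$. Therefore $\phi_n$ is a holomorphic modular form of weight $n+1$ for $\mathrm{SL}_2(\Z)$.

In particular, $\phi$ has no negative powers of $q$, and the series $\sum_rN_r(q\frac d{dq})^jS_{m,r}$ converge on $\mathbb H$. The Wronskian of $S_{m,1},\dots,S_{m,m-1}$ has weight $(m-1)(2m-1)/2$, and its order at $\infty$ is $(m-1)(2m-1)/24$. By the valence formula it has no zero in $\mathbb H$. Cramer's rule now shows that each $N_r$ converges on $\mathbb H$. The modularity of the $\phi_n$ is equivalent to the modular transformation law of $\phi$ in weight $1$ and index $m$. So $\phi$ is a weak Jacobi form.

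A weak Jacobi form of weight $1$ whose components are $O(q^{-1/4m})$ is zero, by a theorem of Dabholkar, Murthy and Zagier \cite{DMZ} (see \cite[\S1.2]{CD}). This proves the uniqueness of $H^Y$.

Finally, consider the space of formal vectors with $M_r=O(q^{-1/4m})$. Each coefficient of $\D^{v_1}_0[M]$ is a rational linear form in finitely many of the $a(D,r)$. We have shown that these forms have no common zero other than $M=0$. Hence they span the space of all finitely supported linear forms, which contains each $a(D,r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{entire}]
Take $v=2J$, and choose $M\in\M_\epsilon(m,1)$ for each $\epsilon$. The term $\B_1[M]$ is a finite sum of polynomials times functions $\exp(\pm(2p+x^2/2)+\text{a linear form in }x)$. By Theorem~\ref{general}, it suffices to bound $\D^v_C[M]$.

The constant term in (\ref{defD}) is the mean value over the segment $\tau\in[i,8+i]$. On this segment $U$, $T$, $\vartheta_4^{\pm1}$ and $h^{-1}$ are bounded, and $|\Theta_r(\tau,x/h)|\le Ae^{A\|x\|^2}$. Since $M_r$ converges at $y=1/2$, we have $|a(D,r)|\le Ae^{\pi D/4m}$. Increasing $A$ as needed, we get
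\[
|M_r(\tau,s/h)|\le A\sum_{D\gg-\infty}e^{-\pi D/4m+A|s|(1+\sqrt{|D|})}\le A'e^{A'|s|^2}.
\]
The integrand is therefore entire in $(p,x)$, and it satisfies the stated bound uniformly on the segment.
\end{proof}

\subsection{Discussion of the identities implied by Theorem~\ref{main}}
First let $X=\CP^2$, $v=2\ell$, $C=\ell$ and $Y=A_1^{24}$. Then $\Theta_{\pm1}=\mp i$, and so
\begin{equation}\label{plane}
\D^{2\ell}_\ell[H^Y](p,S\ell)=-4\left[\vartheta_4^9h^{-3}e^{pU+S^2T}\cosh\Big(\frac Sh\sqrt{8q\tfrac d{dq}}\Big)H\right]_{q^0}.
\end{equation}
Here the power series $\cosh$ is expanded first, and the derivatives act only on $H$. Since $4^j/(2j)!=\Gamma(\frac12)/(j!\,\Gamma(\frac12+j))$, this is twice the generating function of the $u$-plane integrals of $H$ in \cite[(3.1)]{MO2}. The invariants of $\CP^2$ with $C=\ell$ are even in $S$. So Theorem~\ref{main} reduces to \cite[Theorem 1.1]{MO2} in this case.

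Now let $X=\CP^1\times\CP^1$. In degree one, the identity (\ref{quadric}) is (\ref{rank}). Thus the first Donaldson invariant on its right side is the rank of the Niemeier lattice.

In degree five, write $\sum_rH^Y_rS_{m,r}=-4+b_1q+\cdots$, so that $b_1=2\sum_{n>0}n\,a(4m-n^2,n)$. By (\ref{linear}), the coefficient of $p^2t/2$ on the left side of (\ref{quadric}) is $(b_1+1632)/64$. On the right side, the only wall in this degree is defined by $2(f_1-f_2)$. Theorem~\ref{known}(1) and symmetry then determine the relevant invariants up to a single constant, which is fixed by the first row of the table below. The term of $d$ becomes $\kappa_d(18m/d-17d)/16$ when $d<m/d$, and the factor of $\kappa_d$ changes sign under $d\leftrightarrow m/d$. The other rows are independent checks.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c||l|r|c|c|}\hline
Y&a(4m-n^2,n)\ \text{for}\ n>0&b_1&\text{left side}&\text{right side}\\ \hline
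A_1^{24}&90,\ 0,\ 2&192&\frac{57}2&24\cdot\frac{19}{16}\\
A_2^{12}&32,\ 20&144&\frac{111}4&12\cdot\frac{37}{16}\\
A_3^{8}&14,\ 16,\ 6&128&\frac{55}2&8\cdot\frac{55}{16}\\
A_4^{6}&8,\ 10,\ 8,\ 2&120&\frac{219}8&6\cdot\frac{73}{16}\\
E_8^3&2,\ 2,\ -2\ \text{ at }n=1,7,11&-12&\frac{405}{16}&3\cdot\frac{523-23-129-236}{16}\\ \hline
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{BF} \emph{J. H. Bruinier and J. Funke}, On two geometric theta lifts, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{BS} \emph{J. H. Bruinier and M. Schwagenscheidt}, Theta lifts for Lorentzian lattices and coefficients of mock theta functions, arXiv:1912.08126.

\bibitem{CD} \emph{M. C. N. Cheng and J. F. R. Duncan}, Optimal mock Jacobi theta functions, arXiv:1605.04480.

\bibitem{CDH} \emph{M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey}, Umbral moonshine and the Niemeier lattices, Res. Math. Sci. \textbf{1} (2014), Art. 3.

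\bibitem{DMZ} \emph{A. Dabholkar, S. Murthy and D. Zagier}, Quantum black holes, wall crossing, and mock modular forms, arXiv:1208.4074.

\bibitem{DGO} \emph{J. F. R. Duncan, M. J. Griffin and K. Ono}, Proof of the umbral moonshine conjecture, Res. Math. Sci. \textbf{2} (2015), Art. 26.

\bibitem{EOT} \emph{T. Eguchi, H. Ooguri and Y. Tachikawa}, Notes on the K3 surface and the Mathieu group $M_{24}$, Exp. Math. \textbf{20} (2011), 91--96.

\bibitem{FS} \emph{R. Fintushel and R. Stern}, The blowup formula for Donaldson invariants, Ann. of Math. \textbf{143} (1996), 529--546.

\bibitem{Ga} \emph{T. Gannon}, Much ado about Mathieu, Adv. Math. \textbf{301} (2016), 322--358.

\bibitem{Go} \emph{L. G\"ottsche}, Modular forms and Donaldson invariants for 4-manifolds with $b_+=1$, J. Amer. Math. Soc. \textbf{9} (1996), 827--843.

\bibitem{GNY} \emph{L. G\"ottsche, H. Nakajima and K. Yoshioka}, Instanton counting and Donaldson invariants, J. Differential Geom. \textbf{80} (2008), 343--390.

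\bibitem{GZ} \emph{L. G\"ottsche and D. Zagier}, Jacobi forms and the structure of Donaldson invariants for 4-manifolds with $b_+=1$, Selecta Math. \textbf{4} (1998), 69--115; arXiv:alg-geom/9612020.

\bibitem{GMO} \emph{M. Griffin, A. Malmendier and K. Ono}, SU(2)-Donaldson invariants of the complex projective plane, Forum Math. \textbf{27} (2015).

\bibitem{KM} \emph{G. Korpas and J. Manschot}, Donaldson--Witten theory and indefinite theta functions, JHEP \textbf{11} (2017), 083.

\bibitem{KMMN} \emph{G. Korpas, J. Manschot, G. W. Moore and I. Nidaiev}, Mocking the $u$-plane integral, Res. Math. Sci. \textbf{8} (2021), Art. 43.

\bibitem{Ma} \emph{A. Malmendier}, Donaldson invariants of $\CP^1\times\CP^1$ and mock theta functions, arXiv:1008.0175.

\bibitem{MO1} \emph{A. Malmendier and K. Ono}, SO(3)-Donaldson invariants of $\CP^2$ and mock theta functions, arXiv:0808.1442.

\bibitem{MO2} \emph{A. Malmendier and K. Ono}, Moonshine and Donaldson invariants of $\CP^2$, arXiv:1207.5139.

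\bibitem{Moc} \emph{T. Mochizuki}, Donaldson type invariants for algebraic surfaces, Lecture Notes in Math. \textbf{1972}, Springer, 2009.

\bibitem{MW} \emph{G. Moore and E. Witten}, Integration over the $u$-plane in Donaldson theory, Adv. Theor. Math. Phys. \textbf{1} (1997), 298--387.

\bibitem{Zw} \emph{S. P. Zwegers}, Mock theta functions, Ph.D. thesis, Universiteit Utrecht, 2002; arXiv:0807.4834.

\end{thebibliography}
\end{document}
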